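# Inapproximability Bounds for the Mixed Chinese Postman Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mixed Chinese Postman Problem asks for a shortest closed walk through all streets of a network in which some streets are one-way. It has been known to be NP-hard since 1976 and approximable within $3/2$ since 1999. To our knowledge, no result so far has excluded a polynomial-time approximation scheme. We show that there is none unless P = NP: approximating the problem within any constant below $197/196$ is NP-hard. A randomized reduction raises the bound to $54/53$, unless NP = ZPP. Both bounds hold for simple graphs with unit costs, and also for the Windy Postman Problem. The second reduction represents each variable by a single cycle and is analyzed with a transfer matrix.

## 1 Introduction

The **Mixed Chinese Postman Problem (MCPP)** is one of the basic problems of arc routing. The input is a graph with undirected edges and directed arcs. The goal is a cheapest closed walk that uses all of them and respects the directions of the arcs. Edmonds and Johnson [EJ73] solved the problem in polynomial time when the graph has only edges, only arcs, or only vertices of even degree. Papadimitriou [P76] proved that the general problem is NP-hard. Frederickson [F79] gave a $5/3$-approximation algorithm, and Raghavachari and Veerasamy [RV99a] improved the ratio to $3/2$, which is the best published ratio we know of.

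Much less is known on the negative side. Routing problems that require only some of the streets contain the Traveling Salesman Problem (TSP) and inherit its hardness of approximation. This argument does not apply to the MCPP. Every street is required, so connectivity is automatic, and the difficulty lies in reconciling parity with flow conservation. We are not aware of a published inapproximability bound for the problem. In this paper we prove the bound $197/196$ under the assumption P ≠ NP, which rules out an approximation scheme. We also prove the bound $54/53$ under the assumption NP ≠ ZPP.

Our results extend to the **Windy Postman Problem** of Minieka [M79], in which all streets are two-way but the cost depends on the direction of travel. This problem is NP-hard [G84], polynomial on Eulerian graphs [W89], and approximable within $3/2$ [RV99b]. We refer to [BNSW14] for a survey of the complexity of arc routing.

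We rely on the following earlier work. Both reductions rest on Håstad's theorem on linear equations modulo 2 [H01]. Berman and Karpinski [BK99, BK01] derived bounded occurrence versions of that theorem using wheel amplifiers. Karpinski, Lampis and Schmied [KLS15] introduced the bi-wheel variant and applied it to the TSP. Our first reduction starts from their systems of equations. It also takes three techniques from their proof: two cycles share one edge as in their asymmetric TSP gadget, cycle equations get no gadgets of their own, and violated equations are charged to local excess cost. Our second reduction uses random sparsification followed by a union bound, a method used for bounded degree problems by Trevisan [T01].

**Overview:** We view a postman tour as an integer circulation in which every arc carries at least one unit. A bit is stored in an arc as a flow of 1 or 2. Section 3 presents two gadgets. A *switch* ties the bits of four arcs together, and a *parity vertex* tests the sum of three bits. In Section 4 we assemble these gadgets along bi-wheels and obtain the first bound.

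In that reduction most of the cost goes into keeping the copies of each variable equal. Section 5 drops this requirement. Each variable becomes one cycle of switches, wired at random to the parity vertices. A tour can cheaply give different values to different parts of a cycle. However, there are too few cheap ways of doing so for any of them to fit the random wiring.

## 2 Preliminaries

A *mixed graph* $G=(V,E,A)$ has a multiset $E$ of edges and a multiset $A$ of arcs, with positive costs $c$. A *tour* is a closed walk that traverses every edge at least once, in either direction, and every arc at least once, and that uses arcs only in their own direction. Its cost counts every traversal.

Fix a reference direction for each edge. A *postman flow* gives each arc $a$ an integer $h(a)\ge 1$, called its *height*, and each edge $e$ an integer $f(e)$, so that flow is conserved at every vertex. Its cost is

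$$
\sum_{a\in A}c(a)\,h(a)+\sum_{e\in E}c(e)\,g(f(e)),\qquad\text{where } g(0)=2 \text{ and } g(f)=|f| \text{ for } f\neq0 .
$$

Thus $g(f)\ge1$ always, and $g(f)\ge2$ when $f$ is even. The following fact is standard.

**Lemma 1.** *If the underlying undirected graph of $G$ is connected, then the minimum cost of a tour equals the minimum cost of a postman flow.*

*Proof.* The net numbers of traversals in a tour form a postman flow. An edge with net flow zero is traversed at least twice, so this flow costs no more than the tour.

Conversely, take a postman flow. Make $h(a)$ copies of each arc $a$ and $|f(e)|$ copies of each edge $e$, directed along its flow. If $f(e)=0$, make one copy in each direction. The resulting digraph is connected and balanced, and its Euler tour has the cost of the flow. ∎

All costs in our constructions are integers between 1 and 8. Replace each edge or arc of cost $c$ by a path of $2c$ edges or arcs of cost one. The flow is constant along such a path, so the optimum exactly doubles. Hence our bounds hold for simple graphs with unit costs.

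Similarly, an arc can be replaced by a windy edge whose reverse cost exceeds the cost thresholds in our proofs. Hence our bounds also hold for the Windy Postman Problem.

Both constructions have a special vertex $s$, the *hub*. We never check conservation at $s$, since it follows from conservation at the other vertices. All congruences are modulo 2.

## 3 Switches and Parity Vertices

A **switch** consists of an edge $\{u,v\}$ and four arcs, one entering and one leaving each endpoint. These are all the edges and arcs at $u$ and $v$. Let $a,b$ be the heights entering and leaving $u$, and let $a',b'$ be the heights entering and leaving $v$. If $f$ is the flow from $v$ to $u$, conservation says that

$$
f=b-a=a'-b'. \tag{1}
$$

The two *honest states* are $a=b'=1+\sigma$ and $a'=b=2-\sigma$, for $\sigma\in\{0,1\}$. Both have $|f|=1$.

**Lemma 2.** *For $p,q>0$, let $C=p\,g(f)+q\,(a+b+a'+b')$. In an honest state, $C=p+6q$. For arbitrary positive heights satisfying (1), one of the following holds.*

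* *(I) $a\equiv b'$, $a'\equiv b$, $a\not\equiv a'$, and $C\ge p+6q$.*
* *(II) All four heights have the same parity, and $C\ge 2p+4q$.*
* *(III) $a\not\equiv b'$, $a'\not\equiv b$, and $C\ge\min\{p+8q,\ 2p+6q\}$.*

*Proof.* The first claim is immediate. By (1) we have $a-b'=b-a'$, so the three parity patterns cover all cases. We also have $a+a'=b+b'$, so the four heights sum to $2(a+a')$.

In case (I), $a+a'\ge3$. In case (II), $f$ is even and $a+a'\ge2$.

In case (III), first let $f$ be even. Then $a\equiv b\not\equiv a'$, so $a+a'\ge3$ and $C\ge 2p+6q$. Now let $f$ be odd. Then $a\equiv a'$ and $b\equiv b'$, and one of these two pairs consists of even numbers. Hence $a+a'\ge4$ and $C\ge p+8q$. ∎

A **parity vertex** of order $r\in\{2,3\}$ and weight $w$ is joined to the hub by $r$ parallel edges of cost $w$. It is also incident with exactly three arcs, of which at least one enters it and at least one leaves it. Let $H$ be the sum of their heights. We call the vertex *satisfied* if $H\equiv r$.

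**Lemma 3.** *In every postman flow, the $r$ edges of a parity vertex cost at least $rw$, and at least $(r+1)w$ if the vertex is not satisfied. If the three heights lie in $\{1,2\}$, then the vertex can be balanced at cost exactly $rw$ when it is satisfied, and $(r+1)w$ otherwise.*

*Proof.* The net flow $F$ that the edges must carry satisfies $F\equiv H$. If all $r$ edge flows are odd, then $F\equiv r$. So an unsatisfied vertex has an edge with even flow, which proves the lower bounds.

If the heights lie in $\{1,2\}$, then $|F|\le3$, because the three arcs do not all have the same direction. If $F\equiv r$, then $F$ is a sum of $r$ terms $\pm1$. Otherwise $F$ differs by one from such a sum. We then change one term to $0$ or $\pm2$, at extra cost $w$. ∎

## 4 A Reduction from Bi-Wheels

In this section we prove our first bound.

**Theorem 1.** *It is NP-hard to approximate the MCPP within any constant factor less than $197/196$.*

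A *bi-wheel system* of size $m$ is a system of linear equations modulo 2 on $3m$ *contact* variables and $18m$ *checker* variables. The variables are partitioned into cycles, each containing a contact, and the cycles are grouped into pairs. There are three kinds of equations.

* There is a *cycle equation* $x\oplus x'=0$ for every two consecutive variables on a cycle.
* There are $9m$ *matching equations* $x\oplus y=1$. In each pair of cycles, they perfectly match the checkers of one cycle to those of the other.
* There are $m$ *ternary equations* $x\oplus y\oplus z=0$. Every contact occurs in exactly one of them.

**Theorem 2** (Karpinski, Lampis and Schmied [KLS15, Theorem 3 and its proof]). *For every $\varepsilon>0$, it is NP-hard to distinguish the following two cases for a bi-wheel system of size $m$.*

1. *Some assignment satisfies all cycle and matching equations and violates at most $\varepsilon m$ ternary equations.*
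2. *Every assignment violates at least $(1/2-\varepsilon)m$ equations in total.*

### 4.1 Construction

Given a bi-wheel system, we build a mixed graph $G$. Every variable receives an *entry* vertex and an *exit* vertex. We orient each cycle, and whenever $x'$ follows $x$ we add a *cycle arc* from the exit of $x$ to the entry of $x'$.

For each matching equation $x\oplus y=1$, we create an edge $\{u,v\}$ of cost 6. The vertex $u$ is the entry of $x$ and the exit of $y$. The vertex $v$ is the entry of $y$ and the exit of $x$. With the four incident cycle arcs, this is a switch, which we call a *matching switch*.

For each contact $x$, we create an edge $\{u,v\}$ of cost 4, with $u$ the entry and $v$ the exit of $x$. We add two *side arcs*, one leaving $u$ and one entering $v$. This is a *contact switch*.

For each ternary equation $x\oplus y\oplus z=0$, we create a parity vertex of order 2 and weight 2. Its three arcs are the leaving side arcs of $x$ and $y$ and the entering side arc of $z$. We call these the *equation arcs* of the three contacts. Every other side arc has the hub as its second endpoint.

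It remains to set the arc costs. A matching switch contributes 2 to the cost of each of its four arcs, and a contact switch contributes 1. The cost of an arc is the sum of the contributions it receives.

The cost of a postman flow is therefore the sum of the costs of the parity vertices and of the quantities $C$ of Lemma 2. The parameters and bounds are as follows.

| Switch | $(p,q)$ | Honest state, or case (I) | Case (II) | Case (III) |
|---|---|---|---|---|
| Matching | $(6,2)$ | 18 | 20 | 22 |
| Contact | $(4,1)$ | 10 | 12 | 12 |

The underlying graph is connected, since every cycle has a contact. The *base cost* of $G$ is $9m\cdot18+3m\cdot10+m\cdot4=196m$.

### 4.2 Tour from Assignment

**Lemma 4.** *If an assignment satisfies all cycle and matching equations and violates $k$ ternary equations, then $G$ has a tour of cost $196m+2k$.*

*Proof.* Give height $1+x$ to the cycle arcs of each variable $x$. This is well defined because the cycle equations hold. Give height $2-x$ to the side arcs of each contact $x$.

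In a matching switch we have $1+y=2-x$, so every switch is in an honest state. At a parity vertex, $H\equiv x+y+z$, so the vertex is satisfied exactly when its equation is. Lemmas 1–3 give the claimed tour. ∎

An assignment satisfying all cycle and matching equations always exists, so $G$ always has a tour.

### 4.3 Assignment from Tour

**Lemma 5.** *If $G$ has a tour of cost at most $196m+2k$, then some assignment violates at most $k$ equations.*

*Proof.* Take a postman flow of at most this cost. A cycle arc of height $h$ *reads* the bit $(h-1)\bmod 2$, and an equation arc reads $h\bmod2$. Once values are assigned, a *disagreement* is a pair consisting of a variable and one of its cycle or equation arcs that reads the opposite value.

We assign the values switch by switch. The *credit* of a gadget is the amount by which its cost exceeds its base cost.

Consider a matching switch for $x\oplus y=1$. The cycle arcs of $x$ have heights $a,b'$, and those of $y$ have heights $a',b$.

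* In case (I), each variable takes the common reading of its two arcs. There is no disagreement, and the matching equation holds.
* In case (II), we do the same. There is no disagreement, the matching equation fails, and the credit is at least 2.
* In case (III), we set $x=0$ and $y=1$. The matching equation holds, there are two disagreements, and the credit is at least 4.

Now consider the contact switch of $x$. Its cycle arcs have heights $a,b'$, and its equation arc has height $a'$ or $b$.

* In case (I), all three arcs read the same bit, and $x$ takes that value.
* In case (II), $x$ takes the reading of its cycle arcs.
* In case (III), $x$ takes the reading of its equation arc.

In each of the last two cases there is one disagreement and the credit is at least 2. Finally, an unsatisfied parity vertex has credit at least 2 by Lemma 3.

A violated cycle equation has a disagreement on its arc. A violated ternary equation has a disagreement on one of its three arcs, or else its parity vertex is unsatisfied. Each arc belongs to at most one equation. Hence every violated equation can be charged two units of credit, and no unit is charged twice. The total credit is at most $2k$. ∎

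*Proof of Theorem 1.* In the first case of Theorem 2, Lemma 4 gives a tour of cost at most $(196+2\varepsilon)m$. In the second case, Lemma 5 shows that every tour costs at least $(197-2\varepsilon)m$. The ratio tends to $197/196$ as $\varepsilon\to0$. ∎

## 5 Randomly Wired Wheels

We now prove the stronger bound.

**Theorem 3.** *Unless NP = ZPP, no polynomial-time algorithm approximates the MCPP within the factor $54/53$.*

This time we start directly from Håstad's result.

**Theorem 4** (Håstad [H01]). *Let $\varepsilon>0$. Given $m$ equations of the form $x_i\oplus x_j\oplus x_k=\beta$, each on three distinct variables, it is NP-hard to distinguish the following two cases.*

1. *Some assignment satisfies at least $(1-\varepsilon)m$ equations.*
2. *No assignment satisfies more than $(1/2+\varepsilon)m$ equations.*

Fix $\varepsilon=10^{-5}$ and $N=10^4$. Let the variables be $x_1,\dots,x_n$, and let $x_i$ occur $d_i\ge1$ times. Then $n\le\sum_i d_i=3m$.

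### 5.1 Construction

A *contact arc* will join a switch to a parity vertex. Its *type* consists of a sign, positive or negative, and a direction. The direction is *forward* if the arc points to the parity vertex and *backward* otherwise.

**Equations.** Consider an equation $x_i\oplus x_j\oplus x_k=\beta$. We give types to its three positions in every way in which the three directions are not all equal. There are $8\cdot6=48$ such ways, and for each of them we create $N$ parity vertices of weight 4.

Each of these vertices has three *slots* for contact arcs, labeled with the variable and type of the corresponding position. If $\pi$ of its slots are positive, its order is the number $r\in\{2,3\}$ with $r\equiv\beta+\pi$.

There are $M=48Nm$ parity vertices, half of each order. Every variable $x_i$ has exactly $12Nd_i$ slots of each of the four types.

**Variables.** The *wheel* of $x_i$ consists of $L_i=24Nd_i$ switches $\{u_t,v_t\}$, $t=1,\dots,L_i$. Each has an edge of cost 8. The *wheel arcs* $v_t\to v_{t+1}$ have cost 2 and form a directed cycle.

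The two arcs at $u_t$ are contact arcs of cost 2. For odd $t$, the arc entering $u_t$ is positive and the arc leaving $u_t$ is negative. For even $t$, the signs are exchanged. The wheel thus has $12Nd_i$ contact arcs of each type. The total number of switches is $3M/2$.

**Wiring.** For each variable and each type, we attach the contact arcs to the slots by a uniformly random bijection. These choices are independent.

The resulting graph $G$ has linear size, and its underlying graph is connected through the hub.

We assign to each switch the cost of its edge, the cost of its two contact arcs, and half the cost of its two wheel arcs. In an honest state this is $8+6+3=17$. The base cost of $G$ is therefore

$$
17\cdot\tfrac32M+4\cdot\tfrac52M=35.5\,M .
$$

A positive contact arc of height $h$ *reads* the bit $(h-1)\bmod2$, and a negative one reads $h\bmod2$. If the three arcs at a parity vertex read $\tau_1,\tau_2,\tau_3$, then $H\equiv\tau_1+\tau_2+\tau_3+\pi$. Consequently,

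$$
\text{the vertex is satisfied if and only if }\ \tau_1\oplus\tau_2\oplus\tau_3=\beta. \tag{2}
$$

### 5.2 Tour from Assignment

**Lemma 6.** *If an assignment violates $\delta m$ equations, then for every wiring, $G$ has a tour of cost $(35.5+4\delta)M$.*

*Proof.* Suppose $x_i$ has value $\sigma$. In its wheel, give height $1+\sigma$ to the positive contact arcs and height $2-\sigma$ to the negative ones. Give the arc $v_t\to v_{t+1}$ height $1+\sigma$ for odd $t$ and height $2-\sigma$ for even $t$. This is consistent around the wheel because $L_i$ is even.

Every switch is now in an honest state, and all contact arcs of the wheel read $\sigma$. By (2), exactly $\delta M$ parity vertices are unsatisfied. The claim follows from Lemmas 1 and 3. ∎

### 5.3 Counting Configurations of the Wheels

A *configuration* $\omega$ gives positive integer heights to all wheel and contact arcs so that $b-a=a'-b'$ holds at every switch. The edge flows are then given by (1). No condition is imposed at the parity vertices, so the set of configurations does not depend on the wiring.

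A configuration is *reduced* if at every switch the smaller of the two contact heights is 1 or 2. Let $\Omega$ be the countable set of reduced configurations. Let $K(\omega)$ be the total cost of the switches minus $17\cdot\frac32M$.

**Lemma 7.** *With $\lambda=\frac{17}{16}\cdot1.052$, we have*

$$
\sum_{\omega\in\Omega}2^{-K(\omega)}\le153^{\,n}\,\lambda^{3M/2}.
$$

*Proof.* Consider a switch whose wheel arcs have heights $h$ and $h'$, and put $k=|h-h'|$. By (1), the contact heights are $1+j$ and $1+j+k$ for some $j\in\{0,1\}$, in an order determined by $h$ and $h'$. The switch costs

$$
8g(k)+2(2+2j+k)+h+h'.
$$

If this cost is $17+\kappa$, then $2^{-\kappa}=16^{-j}\,T(h,h')$, where

$$
T(h,h)=2^{-2h-3},\qquad T(h,h')=2^{-10(k-1)-(h+h'-3)}\quad(k\ge1).
$$

Summing over $j$ gives a factor $17/16$ per switch. Summing over the cyclic sequence of wheel heights gives a trace. Hence

$$
\sum_{\omega\in\Omega}2^{-K(\omega)}=\prod_{i=1}^n\Big(\frac{17}{16}\Big)^{L_i}\operatorname{tr}\big(T^{L_i}\big). \tag{3}
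$$

All terms are nonnegative, so the infinite sums may be rearranged freely.

Define a positive vector $z$ by

$$
z(1)=1,\qquad z(2)=1.019,\qquad z(3)=0.25,\qquad z(h)=0.02\ \ (h\ge4).
$$

We claim that $Tz\le1.052\,z$ entrywise. In each row of $T$, the entries with $k\ge2$ sum to at most $2\sum_{k\ge2}2^{-10(k-1)-1}=1/1023$. They therefore contribute less than $0.001$ to the corresponding entry of $Tz$. Using $T(h,h+1)=4^{1-h}$, we obtain

$$
\begin{aligned}
(Tz)(1)&\le \tfrac1{32}+1.019+0.001<1.052,\\
(Tz)(2)&\le 1+\tfrac{1.019}{128}+\tfrac{0.25}{4}+0.001<1.0715<1.052\cdot1.019,\\
(Tz)(3)&\le \tfrac{1.019}{4}+\tfrac{0.25}{512}+\tfrac{0.02}{16}+0.001<0.258<1.052\cdot0.25,\\
(Tz)(h)&\le \tfrac{0.25}{16}+\tfrac{0.02}{2048}+\tfrac{0.02}{64}+0.001<0.017<1.052\cdot0.02\qquad(h\ge4).
\end{aligned}
$$

This proves the claim. It follows that

$$
T^{L-1}(h',h)\le1.052^{L-1}\,\frac{z(h')}{z(h)}\le51\cdot1.052^{L-1}.
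$$

The entries of $T$ with $k=0$, $k=1$ and $k\ge2$ sum to $1/24$, $8/3$ and $8/6141$, respectively. Their total is less than 3. Therefore

$$
\operatorname{tr}(T^L)=\sum_{h,h'}T(h,h')\,T^{L-1}(h',h)\le153\cdot1.052^{L}.
$$

Substituting this in (3) and using $\sum_iL_i=3M/2$ completes the proof. ∎

### 5.4 Lower Bound on All Tours

For a configuration $\omega$, let $U(\omega)$ be the number of unsatisfied parity vertices. This is a random variable, since it depends on the wiring.

**Lemma 8.** *In the second case of Theorem 4, every fixed configuration $\omega$ satisfies*

$$
\mathbb E\big[2^{-4U(\omega)}\big]\le(12N+1)^{12m}\Big(\frac{17}{32}+2\varepsilon\Big)^M .
$$

*Proof.* Fix a variable $x_i$ and a type $\theta$. Suppose that $k$ of the $\ell=12Nd_i$ corresponding contact arcs read 1. The wiring puts a uniformly random binary string of weight $k$ into the $\ell$ slots.

We get the same distribution by taking independent bits with mean $k/\ell$ and conditioning on their sum being $k$. This event has probability at least $1/(\ell+1)$, because $k$ is a mode of the binomial distribution. Removing the conditioning for all pairs $(i,\theta)$ therefore loses a factor of at most

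$$
\prod_i(12Nd_i+1)^4\le(12N+1)^{12m}.
$$

It remains to bound the expectation when all slots receive independent bits.

Let $b_{i,\theta}=1-2k/\ell$ be the expectation of $(-1)^\tau$ for a bit $\tau$ in such a slot. By (2), a parity vertex with slots $(i_1,\theta_1),(i_2,\theta_2),(i_3,\theta_3)$ is unsatisfied with probability

$$
\tfrac12-\tfrac12(-1)^\beta\,b_{i_1,\theta_1}b_{i_2,\theta_2}b_{i_3,\theta_3}.
$$

Let $\rho$ be the average of these probabilities over the $M$ parity vertices. To bound $\rho$, define for $y\in\mathbb R^n$

$$
\Phi(y)=\frac1m\sum_{x_i\oplus x_j\oplus x_k=\beta}(-1)^\beta\,y_iy_jy_k ,
$$

where the sum runs over the given equations. By hypothesis, $\Phi\le2\varepsilon$ on $\{-1,1\}^n$. Since $\Phi$ is odd and multilinear, $|\Phi|\le2\varepsilon$ on all of $[-1,1]^n$.

Let $y^{\rm f}_i$ be the average of $b_{i,\theta}$ over the two forward types, and let $y^{\rm b}_i$ be the average over the two backward types. Every equation appears equally often with each of the eight sign patterns and each of the six nonconstant direction patterns. Hence

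$$
\rho=\frac12-\frac1{12}\Big(\Phi(y^{\rm f}+y^{\rm b})-\Phi(y^{\rm f})-\Phi(y^{\rm b})\Big)
\ge\frac12-\frac{16\varepsilon+2\varepsilon+2\varepsilon}{12}\ge\frac12-2\varepsilon .
$$

Here we used that $\Phi$ is homogeneous of degree three, so $|\Phi(y^{\rm f}+y^{\rm b})|\le8\cdot2\varepsilon$.

With independent bits, distinct parity vertices are independent. By the inequality of arithmetic and geometric means, the expectation of $2^{-4U}$ is at most

$$
\Big(1-\frac{15}{16}\rho\Big)^M\le\Big(\frac{17}{32}+2\varepsilon\Big)^M. \qquad ∎
$$

**Lemma 9.** *In the second case of Theorem 4, with probability at least $3/4$, every tour of $G$ costs more than $36.17\,M$.*

*Proof.* A postman flow restricts to a configuration. As long as both contact heights of some switch are at least 3, subtract 2 from each. This preserves (1) and all readings, and it lowers $K$. We arrive at some $\omega\in\Omega$. By Lemma 3, the original flow costs at least

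$$
35.5\,M+K(\omega)+4U(\omega).
$$

So a tour of cost at most $36.17\,M$ yields an $\omega\in\Omega$ with $K(\omega)+4U(\omega)\le0.67\,M$. By Markov's inequality and Lemmas 7 and 8, the probability that such an $\omega$ exists is at most

$$
2^{0.67M}\sum_{\omega\in\Omega}2^{-K(\omega)}\,\mathbb E\big[2^{-4U(\omega)}\big]
\le153^{3m}(12N+1)^{12m}\Big(2^{0.67}\lambda^{3/2}\big(\tfrac{17}{32}+2\varepsilon\big)\Big)^M .
$$

We have $2^{0.67}<1.5911$, $\lambda^{3/2}<1.1818$ and $\frac{17}{32}+2\varepsilon=0.53127$. The product of these three numbers is less than $0.999$. Since $M=480000\,m$, the last factor is at most $e^{-480m}$. The first two factors together are at most $e^{156m}$. The probability is therefore less than $1/4$. ∎

*Proof of Theorem 3.* Suppose there is a polynomial-time $54/53$-approximation algorithm. Given an instance from Theorem 4, build $G$, run the algorithm, and accept if the tour it returns costs at most $36.17\,M$.

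In the first case of Theorem 4 we always accept, by Lemma 6, because

$$
\tfrac{54}{53}(35.5+4\varepsilon)<36.17 .
$$

In the second case we accept with probability at most $1/4$, by Lemma 9. Generating the random bijections from fair coins adds only a negligible error, and only in the second case, since Lemma 6 holds for every wiring.

Thus NP ⊆ coRP. Taking complements gives coNP ⊆ RP ⊆ NP, so NP = coNP. Hence NP ⊆ RP ∩ coRP = ZPP. ∎

## 6 Concluding Remarks

The Mixed Chinese Postman Problem and the Windy Postman Problem have no polynomial-time approximation scheme unless P = NP. Our explicit bounds, $197/196$ and $54/53$, remain far from the ratio $3/2$, and we do not determine the approximation threshold of either problem.

Two further questions remain. The bound $54/53$ uses randomness only in the wiring of contact arcs to equations, and an explicit wiring of the same quality would make it an NP-hardness result. Also, Section 5 needs only a parity test and a one-dimensional consistency gadget with a small transfer matrix. It would be interesting to see which other problems have gadgets of this kind.
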